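\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Realization}[Lemma]{Realization}
\newtheorem*{convention}{Convention}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\mP}{\mathbb P}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\fS}{\mathfrak S}
\newcommand{\bX}{\overline X}
\newcommand{\bY}{\overline Y}
\newcommand{\bG}{\overline G}

\begin{document}
\title[Finite groups acting on Enriques surfaces]{Orders of finite groups acting on Enriques surfaces in characteristic $2$}
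\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
\noindent We determine the finite orders of automorphisms of Enriques surfaces in characteristic $2$. We also show that a finite group acting faithfully on such a surface has at most $896$ elements, and we find the surfaces attaining this bound.
\end{abstract}
\maketitle

\section{Introduction}
The finite symmetries of Enriques surfaces have long been studied alongside those of $K3$ surfaces. For $K3$ surfaces, Kond\=o \cite{Kondo} found the largest finite group over $\mathbb C$, and Keum \cite{Keum} found all finite orders of automorphisms in characteristic $\neq2,3$. The corresponding problem for Enriques surfaces reads as follows.
\begin{question}
Let $k$ be an algebraically closed field. Which integers are orders of automorphisms of Enriques surfaces over $k$, and how large can a finite group of automorphisms be?
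\end{question}
\noindent Over $\mathbb C$ the answer is known. Building on work with Mukai \cite{MO}, Ohashi \cite{Ohashi} proved that the orders are $1,\dots,6$ and $8$. By the classification of Brandhorst and Hofmann \cite{BH}, the largest group has order $720$. These results rest on the covering $K3$ surface.

In characteristic $2$, an Enriques surface $X$ is \textit{ordinary}, \textit{classical} or \textit{supersingular} according as $\Pic^\tau(X)$ is $\mu_2$, $\mZ/2\mZ$ or $\alpha_2$ \cite{BM}. In the last two cases the canonical double cover is inseparable, singular and sometimes not normal, and the complex answer fails. Indeed, Katsura, Kond\=o and Martin \cite{KKM} found automorphisms of orders $7,10,11,14$ and $15$ while classifying the surfaces with finite automorphism group. That classification, and the classification of numerically trivial automorphisms by Dolgachev and Martin \cite{DM}, were completed by Katsura and Sch\"utt \cite{KS}. We answer the question in characteristic $2$ with no assumption on the surface or the action.

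\begin{Theorem}\label{orders}
Let $k$ be an algebraically closed field of characteristic $2$. A positive integer is the order of an automorphism of an Enriques surface over $k$ if and only if it is one of
\[
1,\ 2,\ 3,\ 4,\ 5,\ 6,\ 7,\ 8,\ 9,\ 10,\ 11,\ 14,\ 15,\ 18,\ 21.
\]
All of these occur on supersingular surfaces, and $7,9,11,14,15,18,21$ occur on no others.
\end{Theorem}

\begin{Theorem}\label{maxorder}
Let $G$ be a finite group acting faithfully on an Enriques surface $X$ over an algebraically closed field of characteristic $2$. Then $|G|\leq 896=2^7\cdot 7$. The surfaces admitting a group of order $896$ are exactly the supersingular Enriques surfaces birational to
\[
y^2+y=tx^4+\lambda t^2x+t^7,\qquad \lambda^3+\lambda^2+1=0.
\]
\end{Theorem}

\noindent An automorphism of order $9$ can be read off from the equation $y^2=tx^4+t^7x+t^3$ in \cite[Theorem 1.4]{KS}. We are not aware of earlier examples of the orders $18$ and $21$, or of a group of order $896$.

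The proofs begin with a lattice theoretic reduction (Proposition \ref{reduction}). A finite group fixes a nef class of square $2$, or permutes a sequence of half-fibres, or fixes a polarization of degree $4$. This relies on Cossec's isotropic sequences \cite{Cossec}, which Mukai and Ohashi \cite{MO} also use to describe their actions. The three cases are treated in Sections \ref{pairs}, \ref{sequences} and \ref{CV} through equations for the canonical cover and its vector field. The first model is the analogue on the cover of the bielliptic maps of \cite{CD}, which were applied to automorphisms in \cite{DM}. The last is due to Liedtke \cite{Liedtke}. Section \ref{realizations} contains the examples and the proofs of both theorems.

\begin{convention}
Throughout, $k$ is algebraically closed of characteristic $2$, $X$ is an Enriques surface over $k$, and $G\subset\Aut(X)$ is a finite group. A \textit{$2$-element} is an element whose order is a power of $2$.
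\end{convention}

\tableofcontents

\section{Preliminaries}
\subsection{Lattice theory}\label{lattice}
We refer to \cite{Cossec} and \cite{CD} for the following facts. The lattice $\Num(X)$ is even and unimodular of signature $(1,9)$. The group of isometries preserving the positive cone is generated by the reflections in \textit{roots}, i.e.\ vectors of square $-2$. The nef cone is a union of Weyl chambers, and it is a fundamental domain for the group $W_X$ generated by the reflections in $(-2)$-curves.

An \textit{isotropic $m$-sequence} consists of vectors $f_1,\dots,f_m$ on the boundary of the positive cone with $f_i.f_j=1-\delta_{ij}$. It is \textit{non-degenerate} if all $f_i$ are nef. Then each $f_i$ is the class of a \textit{half-fibre} $F_i$, that is, $|2F_i|$ is a genus one pencil.

For every Weyl chamber there is a $10$-sequence with sum $3\Delta$ such that the simple roots are $\Delta-f_1-f_2-f_3$ and $f_i-f_{i+1}$. The chamber is spanned by
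\[
\varpi_0=\Delta,\quad \varpi_1=\Delta-f_1,\quad \varpi_2=2\Delta-f_1-f_2,\quad \varpi_i=f_{i+1}+\dots+f_{10}\ \ (3\leq i\leq 9).
\]
The stabilizer of a vector $\sum a_i\varpi_i$ with $a_i\geq0$ is generated by simple reflections, so it fixes each $\varpi_i$ with $a_i>0$. We need three consequences of this description.
\begin{itemize}
\item For $i\neq1,9$ the stabilizer of $\varpi_i$ permutes an isotropic sequence whose sum is a multiple of $\varpi_i$. For $i=2$ this sequence is $\Delta-f_1-f_2,f_3,\dots,f_{10}$.
\item Every vector of square $2$ in the positive cone is $\varpi_8$ for some chamber.
\item The stabilizer of $h=\varpi_1$ is $W(D_9)$. It permutes the nine \textit{couples} $\{f_j,h-f_j\}$, $j\geq2$, with an even number of sign changes. Members of different couples have product $1$, and their differences are the roots in $h^\perp$.
\end{itemize}
A nef class $h$ of the form $\varpi_1$ is a \textit{Cossec--Verra polarization}. It has $h^2=4$ and $h.f\geq2$ for every effective isotropic class $f\neq 0$. So if $h$ is ample, all $18$ members of the couples are nef.

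\begin{Lemma}[cf.\ \cite{Cossec}]\label{chains}
Suppose that an isotropic sequence has nef sum. Then every member which is not nef equals $f_j+R$ for another member $f_j$ and a $(-2)$-curve $R$ with $f_j.R=1$. Each $f_j$ is used at most once.
\end{Lemma}
\begin{proof}
If $f_i.R<0$, then $f_j.R>0$ for some $j$. The reflection of $f_i$ in $R$ has product $1+(f_i.R)(f_j.R)\geq0$ with $f_j$. Hence this product vanishes and $f_i-R=f_j$. Two members $f_j+R$ and $f_j+R'$ would give $R.R'=-1$.
\end{proof}

\begin{Definition}
A \textit{non-special pair} is an unordered non-degenerate $2$-sequence $\{f_1,f_2\}$. A \textit{special pair} consists of the class $f$ of a half-fibre and a $(-2)$-curve $R$ with $f.R=1$.
\end{Definition}

\subsection{The canonical cover}\label{cover}
Let $X$ be classical or supersingular. We recall some facts from \cite{BM}, \cite{CD} and \cite[Sections 1 and 2]{Liedtke}. The canonical cover $\pi\colon Y\to X$ is a torsor under $\mu_2$, respectively $\alpha_2$. The surface $Y$ is integral and Gorenstein, with $\omega_Y\cong\cO_Y$ and $H^1(\cO_Y)=0$. It carries a vector field $D$ without zeros whose kernel is $\cO_X$. We have $D^2=D$ in the classical case and $D^2=0$ in the supersingular case. There is an exact sequence
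\begin{equation}\label{ses}
0\to\cO_X\to\pi_*\cO_Y\xrightarrow{\ D\ }\mathcal N\to0,\qquad \mathcal N\cong\omega_X .
\end{equation}
In the supersingular case $\mathcal N=\cO_X$. In the classical case we call the eigenvectors of $D$ \textit{even} or \textit{odd}, and $\mathcal N$ is the sheaf of odd functions.

For a divisor $L$ on $X$ put $V(L)=H^0(Y,\pi^*\cO(L))\subset k(Y)$. If $L$ is nef and big, then $H^1(X,L)=0$ and $\dim V(L)=L^2+2$. Moreover, $\ker D=\operatorname{im}D$ on $V(L)$ in the supersingular case, and the even and odd parts have equal dimension in the classical case.

For such an $L$, let $X\to\bX$ be the contraction of the curves orthogonal to $L$. The singularities of $\bX$ are rational double points. Hence \eqref{ses} descends, and $\pi$ is the pull-back of a torsor $\bY\to\bX$. Here $\bY=\Proj\bigoplus V(nL)$ is integral, its dualizing sheaf is trivial, and $D$ has no zeros on it.

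For a half-fibre $F$, the space $V(F)=\langle1,u\rangle$ is a base point free pencil, and $u^2$ is a coordinate on the base of $|2F|$. The generic fibre of $u\colon Y\to\mP^1$ is the base change of that of $|2F|$. We normalize $u$ by $Du=u$ in the classical case and by $Du=1$ in the supersingular case, and call it a \textit{coordinate} of $F$.

\section{Actions on Enriques surfaces}
\subsection{Known results}
\begin{Theorem}[\cite{Ohashi}, \cite{BH}]\label{complex}
On a complex Enriques surface, an automorphism of finite order has order at most $6$ or equal to $8$, and a finite group of automorphisms has order at most $720$.
\end{Theorem}
The same bounds hold for ordinary surfaces in characteristic $2$. Indeed, the canonical cover is then \'etale and is an ordinary $K3$ surface \cite[Appendix A]{KK}. All its automorphisms extend to its canonical lift \cite[Theorem 4.11]{Srivastava}, see also \cite[Proposition 2.3]{LT}. The covering involution remains free, so $G$ acts faithfully on an Enriques surface in characteristic $0$.

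\textit{From now on $X$ is classical or supersingular.}

\subsection{A character}
Every $g\in\Aut(X)$ lifts uniquely to $Y$, and
\[
D\circ g^*=\chi(g)\,g^*\circ D
\]
for a character $\chi\colon\Aut(X)\to k^\times$. It is trivial if $X$ is classical. We write $G_0=G\cap\ker\chi$, so that $G/G_0$ is cyclic of odd order. The next lemma adapts the fixed point count of \cite{Mukai} and \cite{MO}.

\begin{Lemma}\label{tame}
Let $\gamma\neq1$ have odd order $n$ and $\chi(\gamma)=1$. Then one of the following holds.
\begin{itemize}
\item[(i)] $n=3$, $\gamma$ has exactly three fixed points, and $\Num(X)^\gamma$ has rank $4$.
\item[(ii)] $n=5$, $\gamma$ has exactly two fixed points, and $\Num(X)^\gamma$ has rank $2$.
\end{itemize}
\end{Lemma}
\begin{proof}
We use the Lefschetz--Riemann--Roch formula for tame automorphisms \cite{Donovan}, in which all eigenvalues are lifted to characteristic $0$.

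If $X$ is supersingular, \eqref{ses} gives $\gamma$-equivariant isomorphisms $H^0(\cO_X)\cong H^1(\cO_X)\cong H^2(\cO_X)$. So $\gamma$ fixes a generator of $\omega_X$. If $X$ is classical, then $\mathcal N^{\otimes2}\cong\cO_X$ equivariantly, so $\gamma$ acts trivially on the fibres of $\mathcal N$ at the fixed points. As $\mathcal N$ is numerically trivial, it has the same Lefschetz number as $\cO_X$, namely $1$. Thus $\gamma$ acts trivially on $H^2(\mathcal N)$, and $\mathcal N\cong\omega_X$ equivariantly.

In both cases $\cO_X$ has Lefschetz number $1$, and the tangent eigenvalues at a fixed point $P$ are $\zeta_P^{\pm1}$ with $\zeta_P$ of order $n$. So the fixed points are isolated and $\sum_P|1-\zeta_P|^{-2}=1$. Averaging over the Galois conjugates shows that their number is
\[
12\Big/\Big(n\prod_{p\mid n}(1+1/p)\Big).
\]
A single fixed point would give $\zeta_P+\zeta_P^{-1}=1$ and $n=6$. Hence $n\in\{3,5\}$, with three or two fixed points respectively. The ranks follow from the $\ell$-adic Lefschetz formula.
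\end{proof}

\subsection{A reduction to three cases}
\begin{Proposition}\label{reduction}
One of the following holds.
\begin{itemize}
\item[(A)] $G$ preserves a pair.
\item[(B)] $G$ permutes a non-degenerate $m$-sequence transitively, where $3\leq m\leq10$ and $m\neq8$.
\item[(C)] $G$ has even order and fixes a Cossec--Verra polarization $h$. Either $h$ is ample, or a subgroup of index $2$ preserves each of two distinct special pairs $(f,R)$ and $(f,R')$.
\end{itemize}
\end{Proposition}
\begin{proof}
Suppose first that $G$ permutes an isotropic sequence of length at least $2$ with nef sum. If only one member is nef, Lemma \ref{chains} gives an invariant special pair. Otherwise the nef members contain an invariant subset of size $2$ or an orbit of size $m\geq3$. So (A) or (B) holds, unless $m=8$.

Now choose an invariant ample class $a=\sum a_i\varpi_i$ in a Weyl chamber. This chamber lies in the nef cone. If $a_i>0$ for some $i\neq1,9$, the first paragraph applies. If it gives $m=8$, then $i\in\{0,2\}$ and $G$ fixes a class of square $2$. For $i=0$ this is the sum of the two remaining members, and for $i=2$ it is $\varpi_2-2f$, where $f$ is the remaining member. The unique nef class in its $W_X$-orbit is fixed as well, so the first paragraph gives (A).

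Otherwise $a=a_1h+a_9f$ with $h=\varpi_1$, $f=\varpi_9$ and $a_1>0$. Assume that $h$ is not ample. Then $a_9>0$, and each curve $R$ orthogonal to $h$ has $f.R>0$. Hence $R=e-f$ for a member $e$ of another couple. Two such curves have product $e.e'-2\geq0$, so $e'=h-e$ and there are at most two of them. If $G$ preserves one of them we get (A), and if not we get (C).

Finally, if $h$ is ample and $|G|$ is odd, then $G$ preserves a non-degenerate $9$-sequence, and the first paragraph applies with $m\neq8$.
\end{proof}

\section{Groups preserving a pair}\label{pairs}
\subsection{Equations}
For a non-special pair put $L=F_1+F_2$, and let $u,v$ be coordinates of $F_1,F_2$. For a special pair put $L=2F+R$, let $u$ be a coordinate of $F$, and choose $v\in V(L)$ outside $V(2F)=\langle1,u,u^2\rangle$. Let $M_n\subset V(nL)$ be the span of the monomials $u^iv^j$ with $i,j\leq n$, respectively $i+2j\leq2n$. Then $\bigoplus M_n$ is the coordinate ring of a quadric $Q$, which is smooth, respectively a cone.

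\begin{Lemma}
For any $Z\in V(2L)\setminus M_2$, the surface $\bY$ is a double cover of $Q$ with equation
\begin{equation}\label{double}
Z^2+bZ=c,\qquad b\in M_2,\quad c\in M_4 .
\end{equation}
\end{Lemma}
\begin{proof}
The function $v$ has degree $2$ on the generic fibre of $u$, so $Y\dashrightarrow Q$ has degree $2$. Since $\pi^*L$ is nef of square $4=2\deg Q$, the Hodge index theorem on a resolution shows that there are no base points. As $\bigoplus M_n$ is normal, we get $V(nL)\cap k(u,v)=M_n$. Thus $V(nL)=M_n\oplus M_{n-2}Z$, because $2n^2+2=(n+1)^2+(n-1)^2$.
\end{proof}

A non-trivial automorphism fixing $u$ and $v$ exists only if $b\neq0$. It is then the \textit{deck involution} $Z\mapsto Z+b$.

\subsection{Classical surfaces}
We say that an automorphism \textit{inverts} a coordinate $u$ if it sends $u$ to a multiple of $1/u$.

\begin{Proposition}\label{classicalpair}
Let $X$ be classical and let $G$ preserve a pair. Then $G$ is a $2$-group of exponent at most $8$. Its order is at most $16$ if the pair is non-special, and at most $64$ if it is special. In the non-special case, an element fixing $f_1$ and $f_2$ fixes or inverts each of $u$ and $v$.
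\end{Proposition}
\begin{proof}
Counting even and odd elements, we may take $v$ and $Z$ odd. Then $b$ is odd and $c$ is even. Call $1,u^4,v^4,u^4v^4$, respectively $1,u^8,v^4$, the \textit{corners} of $M_4$. Each corner occurs in $c$, since otherwise $D$ would have a zero above the corresponding torus fixed point of $Q$.

Let $g\in G$ preserve each half-fibre of the one or two pencils of the pair. Then
\[
g^*u=a_1u,\qquad g^*v=a_2v+au,\qquad g^*Z=a_3Z+w
\]
with $w\in M_2$ odd, and $a=0$ in the non-special case. We have $g^*c+a_3^2c=w^2+w\,g^*b$, and no corner occurs on the right. Hence $a_1=a_2=a_3=1$.

In the non-special case $g$ is therefore trivial or the deck involution. Since $G$ permutes the four half-fibres through the dihedral group of order $8$, the bounds follow. For the last assertion, apply the above to the square of the element.

In the special case $g^4=1$. Put $v=0$ in the identity above and write $w(u,0)=w_1u+w_3u^3$. The coefficients of $u^2,u^6,u^4$ give three equations in $w_1,w_3,a$. For the weights $2,2,1$ their leading monomials are $w_1^2,w_3^2,a^4$. So $a$ takes at most $16$ values, and $|G|\leq2\cdot2\cdot16$.
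\end{proof}

\subsection{Supersingular surfaces}
Since $\ker D=\operatorname{im}D$ on $V(L)$ and $V(2L)$, we may choose $v$ and $Z$ as in Table \ref{normal}. The vector field $D$ lowers the weight by $1$, and its kernel in $k[u,v]$ is $k[u^2,s]$. Applying $D$ to \eqref{double} gives
\begin{equation}\label{Dc}
Db=0,\qquad Dc=b\cdot DZ .
\end{equation}
The monomial $(DZ)^2$ has top weight in $M_4$, so it does not occur in $Dc$. This yields the last column of the table.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|c|}
\hline
pair & $Du,Dv,DZ$ & weights of $u,v,Z$ & $s$ & $b$\\ \hline
non-special & $1,\ 1,\ u^2v^2$ & $1,1,5$ & $u+v$ & $b_0+b_1s+b_2u^2+b_3v^2$\\
special & $1,\ u^2,\ v^2$ & $1,3,7$ & $v+u^3$ & $b_0+b_1u^2+b_2s+b_3u^4$\\ \hline
\end{tabular}
\medskip
\caption{Normal forms in the supersingular case}\label{normal}
\end{table}

\begin{Lemma}\label{weights}
Let $\gamma$ have odd order $n>1$ and preserve the pair. Then $\zeta=\chi(\gamma)$ has order $n$, and $u,v,Z$ can be chosen so that $\gamma$ multiplies each monomial of weight $j$ by $\zeta^j$. In the non-special case $n\leq9$, and $n\leq5$ if $b\neq0$. In the special case $n\leq11$, and $n\leq7$ if $b\neq0$.
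\end{Lemma}
\begin{proof}
The action on $V(L)$ and $V(2L)$ is semisimple, and $D$ divides eigenvalues by $\zeta$. So we may replace $u,v,Z$ in turn by the appropriate eigencomponents. If $b\neq0$, the weight of each monomial of $b$ is congruent to that of $Z$ modulo $n$, which gives the bounds. If $b=0$, then $c\in\ker D$ is not a square. So it involves $s$ times one of $1,u^2,v^2,u^2v^2$, respectively $1,u^2,u^4,v^2$. Comparing with the weight of $Z^2$, we see that $n$ divides one of $9,7,5$, respectively $11,9,7,5$.
\end{proof}

In particular, $G_0$ is a $2$-group whenever $G$ preserves a pair. An element $g\in G_0$ satisfies $g^*Z=Z+w$ with $w\in M_2$, and
\begin{equation}\label{auto}
Dw=g^*(DZ)+DZ,\qquad g^*b=b,\qquad g^*c+c=w^2+bw .
\end{equation}
The top weight term of the last equation shows that the monomial $DZ$ does not occur in $w$.

\begin{Lemma}\label{twopart}
Let $G$ preserve the pair. Then $G_0$ has exponent at most $8$. In the non-special case $|G_0|\leq64$. In the special case $|G_0|\leq128$, with $|G_0|\leq32$ if $b=0$, and $G_0$ induces at most $8$ translations of $u$.
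\end{Lemma}
\begin{proof}
\textit{Non-special case.} A subgroup of index at most $2$ acts by $(u,v)\mapsto(u+\alpha,v+\beta)$. By \eqref{Dc} the coefficient of $u^4v^3$ in $c$ is $b_2$, and by \eqref{auto} that of $u^2v$ in $w$ is $\beta^2$. So the coefficient of $u^4v^2$ in the last equation of \eqref{auto} gives $\beta^4=b_2\beta$. Likewise $\alpha^4=b_3\alpha$. Hence $|G_0|\leq2\cdot16\cdot2$.

\textit{Special case.} Here $g^*u=u+\alpha$ and $g^*v=v+\beta u^2+\alpha^2u+\delta$, and therefore
\[
w=(\beta^2u^2+\kappa)v+\varepsilon u^4+(\alpha^4+\kappa)u^3+\mu u^2+\delta^2u+\nu
\]
with constants $\kappa,\varepsilon,\mu,\nu$. Write $c=\sum c_j(u)v^j$. From \eqref{Dc} we obtain a constant $e$ with
\[
c_3=b_3u^2+b_2u+e,\qquad c_2'=b_0+(b_1+e)u^2,\qquad \deg c_1\leq4 .
\]
We compare coefficients in the last equation of \eqref{auto}. That of $v^3$ gives $c_3(u+\alpha)=c_3(u)$. Those of $u^iv^2$ for $i=4,\dots,0$ then give
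\begin{equation}\label{five}
\begin{gathered}
\beta^4=b_3\beta,\qquad b_3\alpha^2=b_2\beta,\qquad (b_1+e)\alpha+b_2\alpha^2+b_3\delta=e\beta+b_2\beta^2,\\
b_1\alpha^2=b_2\delta,\qquad c_2(\alpha)+c_2(0)+e\delta=\kappa^2+b_2\kappa .
\end{gathered}
\end{equation}
If $b_3\neq0$, then $\beta$ takes at most four values and determines $\alpha$ and $\delta$. If $b_3=0$ and $b_2\neq0$, then $\beta=0$, and $\alpha$ takes at most two values and determines $\delta$. In both cases $|G_0|\leq8$.

Let $b_2=b_3=0$, so that $\beta=0$. If $\alpha\neq0$, then $b_1=e=0$ and $\kappa^2=c_2(\alpha)+c_2(0)$. The coefficient of $u^6$ expresses $\alpha^8+\kappa^2$ as a polynomial in $\alpha$ of degree at most $4$. So $\alpha$ takes at most eight values, including $0$.

An element with $\alpha=0$ has $\kappa^2=e\delta$, and the coefficient of $u^8$ gives $\varepsilon=0$. The coefficients of $u^4,u^2,1$ express
\[
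\mu^2+b_1\mu,\qquad \delta^4+b_0\mu+b_1\nu,\qquad \nu^2+b_0\nu
\]
as polynomials in $\delta$ of degrees at most $2,2,4$. Give $\delta,\mu,\nu$ the weights $1,2,3$. The three equations have leading monomials $\mu^2,\delta^4,\nu^2$, so they have at most $16$ solutions. If $b=0$, they have at most $4$. This proves the bounds on $|G_0|$.

In both cases the action on $(u,v)$ has exponent at most $4$, so $G_0$ has exponent at most $8$.
\end{proof}

\begin{Proposition}\label{sspair}
Let $X$ be supersingular and let $G$ preserve a pair.
\begin{itemize}
\item[1)] Every element of $G$ has order at most $11$, or order $14$ or $18$.
\item[2)] We have $|G|\leq896$. If equality holds, the pair is special and \eqref{double} can be brought into the form
\begin{equation}\label{extremal}
Z^2+Z=uv^2+\lambda u^4(v+u^3),\qquad \lambda^3+\lambda^2+1=0 .
\end{equation}
\end{itemize}
Conversely, \eqref{extremal} has a group of $896$ automorphisms preserving $D$ up to scalars.
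\end{Proposition}
\begin{proof}
1) Write the element as a commuting product $\gamma\tau$, with $\gamma$ of odd order $n$ and $\tau$ a $2$-element. By Lemma \ref{twopart} we may assume $n>1$. Use the coordinates of Lemma \ref{weights}. As $\tau$ preserves the eigenspaces of $\gamma$, there are three possibilities.

If $\tau$ fixes $u$ and $v$, then $\tau^2=1$, and $\tau=1$ if $n=11$.

Suppose that the pair is non-special and $\tau$ exchanges $u$ and $v$. Then $Dw=0$, so $w=w_0+w_1s+w_2u^2+w_3v^2$. If $\tau^2\neq1$, then $b=w+\tau^*w=(w_2+w_3)s^2\neq0$. The coefficient of $u^2v^2$ in \eqref{auto} gives $(w_2+w_3)^2=0$, a contradiction.

Suppose that the pair is special, $\tau^*u=u$ and $\tau^*v=v+\delta$ with $\delta\neq0$. Then $n=3$, so $b=b_3u^4$. By \eqref{five} we have $b_3\delta=0$. Hence $b=0$ and $\tau^2=1$.

2) By Lemmas \ref{weights} and \ref{twopart}, $|G|\leq64\cdot9$ in the non-special case. In the special case $|G|\leq32\cdot11$ if $b=0$, and $|G|\leq128\cdot7$ otherwise. Equality forces $n=7$, so $b$ is a non-zero constant. After rescaling $D$ and the coordinates, we have $b=1$. By \eqref{Dc} and the weights, $c=uv^2+\lambda u^4s$ up to a constant, which we absorb into $Z$. For this equation $\beta=\varepsilon=0$, and \eqref{auto} is equivalent to
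\begin{gather*}
\kappa^2=\alpha,\qquad \kappa=\lambda\alpha^4,\qquad \alpha^8=(1+\lambda)\alpha,\\
\mu^2=\lambda(\delta+\alpha^3),\qquad \delta^4+\mu=(1+\lambda)\alpha^5,\qquad \nu^2+\nu=\alpha\delta^2+\lambda\alpha^4(\delta+\alpha^3).
\end{gather*}
The first row has a solution with $\alpha\neq0$ if and only if $\lambda^2(1+\lambda)=1$. It then has eight solutions, and for each of them the second row has $16$ solutions. Together with the scalings by seventh roots of unity, we obtain a group of order $896$.
\end{proof}

We record a smoothness criterion for later use. It applies to \eqref{double} above the point $(\infty,\infty)$ of $\mP^1\times\mP^1$, with $x=1/u$, $y=1/v$ and $z=Zx^2y^2$.

\begin{Lemma}\label{corner}
Let $Dx=x^2$, $Dy=y^2$ and $Dz=1$. Let $\Psi\in k[x,y,z]$ satisfy $D\Psi=0$ and $\Psi(0,0,z)=z^2+\mathrm{const}$. Then the quotient of $\{\Psi=0\}$ by $D$ is smooth at the point with $x=y=0$.
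\end{Lemma}
\begin{proof}
The invariants $x+zx^2$, $y+zy^2$ and $z^2$ are \'etale coordinates on the quotient of $\mathbb A^3$. The derivative of $\Psi$ with respect to the last one is $1$ along $x=y=0$.
\end{proof}

\section{Groups permuting half-fibres}\label{sequences}
\subsection{Triples}
Let $f_1,\dots,f_m$ be a non-degenerate sequence with coordinates $u_1,\dots,u_m$. A triple of its members is \textit{birational} if its coordinates generate $k(Y)$. A quadruple is \textit{general} if all its triples are birational.

\begin{Lemma}\label{triples}\leavevmode
\begin{itemize}
\item[a)] For a birational triple and $L=F_1+F_2+F_3$, the coordinates embed $\bY$ in $(\mP^1)^3$ as a surface $\{\Phi=0\}$ of type $(2,2,2)$. The coordinates of any other triple satisfy an irreducible equation $P=0$ of type $(1,1,1)$.
\item[b)] Two non-birational triples of the sequence share at most one member.
\item[c)] Every quadruple contains at most one non-birational triple. If $m\geq5$, the sequence contains a general quadruple.
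\end{itemize}
\end{Lemma}
\begin{proof}
a) Any two coordinates define a map of degree $2$, which gives the types. In the birational case $\bY\to\{\Phi=0\}$ is finite, and both surfaces have trivial dualizing sheaf. So the conductor ideal has a non-zero global section and is the unit ideal.

b) Suppose that $f_1,f_2,f_3$ is not birational. Then $u_3$ is a ratio of two elements of $V(F_1+F_2)$, so $\pi^*(F_1+F_2-F_3)$ has a non-zero section. By \eqref{ses}, the root $r_3=f_1+f_2-f_3$ is the class of an effective divisor. It is orthogonal to $f_1+f_2$, so it lies in the root system spanned by the curves $R$ orthogonal to $f_1+f_2$. Since $f_3$ is nef, $r_3.R\leq0$ for all these curves. Hence $r_3$ is the highest root of a component. If $f_1,f_2,f_4$ is not birational either, then $r_3.r_4\in\{0,-2\}$. But $f_3.f_4=1$ means $r_3.r_4=-1$.

c) The first claim follows from b). So does the fact that five members contain at most two non-birational triples. Two such triples have a common member, which we omit.
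\end{proof}

\subsection{Classical surfaces}
\begin{Proposition}\label{classicalB}
Let $X$ be classical and let $G$ be as in case \textup{(B)}. Then $|G|\leq720$. If $G$ is cyclic, then $|G|\in\{3,4,5,6,8,10\}$.
\end{Proposition}
\begin{proof}
Proposition \ref{classicalpair} gives $|G|\leq16\binom m2\leq720$. Let $G=\langle g\rangle$. By Lemma \ref{tame}, $m\neq7,9$. The element $\iota=g^m$ commutes with $g$, so by Proposition \ref{classicalpair} it fixes all $u_i$ or inverts all of them.

If there is a birational triple, this gives $\iota^2=1$. Otherwise $m=3$, and the equation $P$ is even or odd. Inverting all three coordinates would change its parity. So $\iota$ fixes them, and again $\iota^2=1$.

It remains to exclude $\iota\neq1$ for $m=6$ and $m=10$. In this situation $\iota$ inverts every $u_i$. An involution of $\mP^1$ has a single fixed point. By Lemma \ref{triples}, the fixed locus of $\iota$ therefore lies in one fibre of $X\to\bX$, taken for a birational triple. This fibre is a point or a tree of $(-2)$-curves. Each curve in the chain joining two fixed points is preserved and carries two fixed points. Hence any two fixed points are joined by pointwise fixed $(-2)$-curves. These are orthogonal to all $f_i$.

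Put $\gamma=g^4$. It has three fixed points if $m=6$ and two if $m=10$. They are permuted by $g^{m/2}$, which has order $4$, so they are fixed by $\iota$. For $m=10$ this is absurd, as no curve is orthogonal to all $f_i$.

For $m=6$ the orthogonal complement of the $f_i$ is $A_4$. By Lemma \ref{tame}, $\gamma$ acts on it as a $3$-cycle, which fixes only one root up to sign. The $(-2)$-curves in $A_4$ form a Dynkin diagram without symmetries of order $3$, so there is at most one such curve. It would contain all three fixed points of $\gamma$ and would be fixed pointwise by $\gamma$. This contradicts Lemma \ref{tame}.
\end{proof}

\subsection{Supersingular surfaces}
\begin{Lemma}\label{pointwise}
Let $X$ be supersingular, and let $H\subset\Aut(X)$ be a finite group fixing each member of a non-degenerate $m$-sequence.
\begin{itemize}
\item[a)] For a birational triple, $|H|\in\{1,3,5\}$ and $\chi$ is injective on $H$.
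\item[b)] For any other triple, $|H|\in\{1,2,3,5,6,7\}$.
\item[c)] For a general quadruple, $|H|\in\{1,3\}$. If $|H|=3$, then no element of order $4$ commutes with $H$ and permutes the quadruple cyclically.
\item[d)] If $m\geq9$, then $H=1$.
\end{itemize}
\end{Lemma}
\begin{proof}
The $2$-group $H_0=H\cap\ker\chi$ acts by translations $u_i\mapsto u_i+\alpha_i$. Put $n=[H:H_0]$. If $n>1$, we choose $\gamma\in H$ of order $n$, and the unique coordinates with $\gamma^*u_i=\chi(\gamma)u_i$.

a) We have $D\Phi=0$. As $D$ vanishes at $(\infty,\infty,\infty)$, we can normalize the coefficient of $(u_1u_2u_3)^2$ in $\Phi$ to be $1$. The equation $D\Phi=0$ excludes monomials of degree $5$. So a translation changes the coefficient of $u_1^2u_2^2$ by $\alpha_3^2$, and by symmetry $H_0=1$. Since $\Phi$ is irreducible, it contains a monomial of some degree $d\leq4$, and $n$ divides $6-d$.

b) From $DP=0$ we get
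\[
P=p(u_1u_2+u_1u_3+u_2u_3)+p_1u_1+p_2u_2+p_3u_3+p_0,\qquad p_1+p_2+p_3=0 .
\]
Consider the model \eqref{double} of the pair $\{f_1,f_2\}$. Above a point of $Q$ where the rational function $u_3$ is indeterminate, $Y\to Q$ contracts a curve. So $\bX$ is singular there, and by flatness so is $\bY$. If $p=0$, this happens at $(\infty,\infty)$, contradicting Lemma \ref{corner}. So we may take $p=1$.

For a translation preserving $P$, the linear terms give $\alpha_1=\alpha_2=\alpha_3$, and the constant term gives $\alpha_1^2=0$. Hence $H_0$ is trivial or generated by the deck involution. If $n>1$, then $P$ is homogeneous and $u_3=u_1u_2/(u_1+u_2)$, so $\bY$ is singular above the origin. This excludes $n=9$, where $b=0$ and $c$ is a multiple of $u+v$. For $n=5$ it forces the constant $b$ to vanish. For $n=7$ we know that $b=0$. Thus $H_0=1$ if $n\geq5$.

c) Let $\mathcal R$ be the space of relations of degree at most $1$ in each of $u_1,\dots,u_4$. Since $\dim V(F_1+\dots+F_4)=14$, we have $\dim\mathcal R\geq2$. As the quadruple is general, every non-zero element of $\mathcal R$ is irreducible and involves all variables. So the resultant in $u_4$ of any two independent elements is a non-zero multiple of $\Phi(u_1,u_2,u_3)$. The resultant is an alternating bilinear map, hence $\dim\mathcal R=2$. As $\Phi$ contains $(u_1u_2u_3)^2$, some relation contains $u_1u_2u_3u_4$.

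Assume $n>1$, and choose such a relation $E$ which is an eigenvector of $\gamma$. For $n=5$ it would be a monomial. So $n=3$ and
\[
E=u_1u_2u_3u_4+a_1u_1+\dots+a_4u_4,\qquad \mathcal R=\langle E,DE\rangle .
\]
Eliminating $u_4$ gives
\begin{equation}\label{phi}
\Phi=(u_1u_2u_3)^2+a_1u_1^2(u_2+u_3)+a_2u_2^2(u_1+u_3)+a_3u_3^2(u_1+u_2)+a_4\sum_{i=1}^4a_i .
\end{equation}
An element of order $4$ as in the statement permutes the $u_i$ and fixes $E$, so all $a_i$ are equal to some $a$. In the invariants $t=u_1^2$, $x=u_1+u_2$ and $y=u_1+u_3$, the surface $\bX$ of the triple then has the equation
\[
t(t+x^2)(t+y^2)+axy(x+y)=0 .
\]
The origin has multiplicity $3$, so it is not a rational double point. This is a contradiction.

d) Suppose that $H\neq1$. Then $|H|=3$ by c) and Lemma \ref{triples}. Fix a birational triple. By Lemma \ref{triples} b), at least $m-6\geq3$ other members complete it to a general quadruple. By \eqref{phi}, the polynomial $\Phi$ determines $a_1,a_2,a_3$ and leaves at most two values for $a_4$. Since $E$ determines $u_4$, there are at most two such members.
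\end{proof}

\begin{Proposition}\label{ssB}
Let $X$ be supersingular and let $G$ be as in case \textup{(B)}. Then $|G|\leq800$. If $G$ is cyclic, then $|G|\leq10$ or $|G|\in\{15,18,21\}$.
\end{Proposition}
\begin{proof}
For $m\geq4$ there is a general quadruple by Lemma \ref{triples}, using transitivity if $m=4$. If $G=\langle g\rangle$, then Lemma \ref{pointwise} applied to $H=\langle g^m\rangle$ leaves the following values.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$m$ & $3$ & $4$ & $5$ & $6$ & $7$ & $9$ & $10$\\ \hline
$|G|$ & $3,6,9,15,18,21$ & $4$ & $5,15$ & $6,18$ & $7,21$ & $9$ & $10$\\ \hline
\end{tabular}
\end{center}

For general $G$ we count the orbit of an ordered triple, chosen birational if $m\geq4$. This gives $|G|\leq42$ for $m=3$ and $|G|\leq120\cdot5$ for $4\leq m\leq6$. For $m=7$, an element of order $5$ fixing the triple would fix all members, which Lemma \ref{pointwise} c) excludes. So $|G|\leq210\cdot3$.

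For $m\geq9$ we have $G\subset\fS_m$, and $\Num(X)\otimes\mathbb Q$ is the permutation representation plus $10-m$ trivial ones. By Lemma \ref{tame}, a non-trivial element of odd order in $G_0\supset[G,G]$ is a product of three disjoint $3$-cycles or of two disjoint $5$-cycles.

For $m=9$, Burnside's $p^aq^b$ theorem shows that $G_0$, and hence $G$, is solvable. If $G$ is primitive, it lies in $\mathrm{AGL}_2(\mathbb F_3)$, of order $432$. Otherwise it lies in $\fS_3\wr\fS_3$. The commutator subgroup of the latter contains a $3$-cycle, so the inclusion is proper and $|G|\leq648$.

Let $m=10$. A primitive group of degree $10$ has a simple socle $\mathfrak A_5$, $\mathfrak A_6$ or $\mathfrak A_{10}$, of index dividing $4$. So if $G$ is primitive, then $G=G_0$, and $|G|\leq720$ by Lemma \ref{pointwise} a). Otherwise $G$ lies in $\fS_2\wr\fS_5$ or $\fS_5\wr\fS_2$. Then $G_0$ has no element of order $3$, so $G$ is solvable. A solvable transitive group of degree $5$ has order at most $20$. Hence $|G|\leq2^5\cdot20$ or $|G|\leq2\cdot20^2$.
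\end{proof}

\section{Groups fixing a Cossec--Verra polarization}\label{CV}
\begin{Theorem}[{\cite[Theorem 4.4.1]{CD}, \cite[Sections 2 and 3]{Liedtke}}]\label{quadrics}
Let $L$ be a divisor whose class is a Cossec--Verra polarization. Then $|L|$ and $|L+K_X|$ define morphisms $X\to\mP^2$ of degree $4$, and $V(L)$ maps $Y$ birationally onto a complete intersection of three quadrics in $\mP^5$.
\end{Theorem}

Suppose that $\gamma\neq1$ has odd order and fixes the class of $L$. It acts non-trivially on both planes, since the maps have degree $4$. If $\chi(\gamma)=1$, more is true:
\begin{equation}\label{distinct}
\gamma\text{ has three distinct eigenvalues on $H^0(L)$ and on $H^0(L+K_X)$.}
\end{equation}
Indeed, otherwise $\gamma$ fixes a line in $\mP^2$ pointwise. The fibres of $\bX\to\mP^2$ have length $4$ and $\gamma$ has order $3$ or $5$. So each fibre above this line contains a fixed point, contradicting Lemma \ref{tame}.

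\subsection{Cyclic groups}
\begin{Proposition}\label{cyclicC}
An automorphism of even order fixing a Cossec--Verra polarization has order $2,4,6,8,10,14$ or $18$.
\end{Proposition}
\begin{proof}
The automorphism acts faithfully on $\mP^5$. Lift it to $V=V(L)$, and let $\gamma\tau$ be the Jordan decomposition. The unipotent part $\tau\neq1$ has order at most $8$. So we may assume that $\gamma$ has order $n>1$ on $\mP^5$. We must show that $\tau^2=1$ and $n\leq9$.

Assume $\chi(\gamma)=1$, so that $n\leq5$. If $X$ is classical, then $\tau^2$ preserves both eigenspaces of $D$, and it is trivial by \eqref{distinct}. If $X$ is supersingular, then $\tau$ is trivial on $H^0(L)$ and on $V/H^0(L)$ by \eqref{distinct}, so $\tau^2=1$.

Now let $\zeta=\chi(\gamma)\neq1$. Choose an eigenbasis $y_1,y_2,y_3$, $x_i=Dy_i$ of $V$. Let $\xi_i$ be the eigenvalue of $x_i$, so that $y_i$ has eigenvalue $\zeta\xi_i$. The image of $Y$ misses the plane $x=0$, so the net of quadrics restricts injectively to this plane. Hence $D$ kills the net, which therefore has a unique basis
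\[
E_i=y_i^2+(\text{a linear combination of the }d_{jl}=x_jy_l+x_ly_j\text{ and the }x_jx_l).
\]
Each $E_i$ is an eigenvector of $\gamma$, and it is not a square since $Y$ is reduced. Consequently
\begin{equation}\label{nonsquare}
(\zeta\xi_i)^2\in\{\xi_j\xi_l,\ \zeta\xi_j\xi_l\mid j\neq l\}\qquad\text{for }i=1,2,3 .
\end{equation}

\textit{Case 1: $\tau$ fixes all $x_i$.} Then $\tau-1$ maps $V$ into $\langle x_1,x_2,x_3\rangle$, so $\tau^2=1$. As $\tau\neq1$, we may arrange $(\xi_1,\xi_2,\xi_3)=(\zeta,1,\xi)$. For $i=3$, condition \eqref{nonsquare} gives $\xi^2=\zeta^{-j}$ with $j\in\{0,1,2,4\}$. So $n$ is the order of $\zeta$. For $i=1$ it gives $n=3$, or $\xi=\zeta^l$ with $l\in\{2,3,4\}$. In the latter case $n$ is an odd divisor of $2l+j$, so $n\leq9$.

\textit{Case 2: $\tau$ moves some $x_i$.} We may arrange $(\xi_1,\xi_2,\xi_3)=(1,1,\xi)$ with $\xi\neq1$, and that $\tau$ fixes $x_1,x_3$ and sends $x_2$ to $x_2+x_1$. By \eqref{nonsquare}, either $\xi=\zeta$ and $n=3$, or $\xi=\zeta^2$ and $n\in\{3,5\}$. Suppose that $\tau^2\neq1$. Then $\gamma$ has an eigenspace of dimension at least $3$, so $n=3$. Note that $\tau$ fixes $E_1$ and $E_3$, since it fixes $y_1$ and $y_3$ modulo the $x_i$.

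If $\xi=\zeta^2$, then
\[
\tau(y_1,y_2,y_3)=(y_1,\ y_2+y_1,\ y_3+\beta_1x_1+\beta_2x_2),\qquad\beta_2\neq0,
\]
and $E_3=y_3^2+a_1d_{13}+a_2d_{23}+q(x_1,x_2)$. The coefficient of $d_{13}$ in $\tau E_3+E_3$ gives $a_2=0$. The coefficient of $x_2^2$ then gives $\beta_2=0$, a contradiction.

If $\xi=\zeta$, then
\[
\tau(y_1,y_2,y_3)=(y_1+\beta_1x_3,\ y_2+y_1+\beta_2x_3,\ y_3),\qquad\beta_1\neq0,
\]
and
\[
E_1=y_1^2+a_1d_{13}+a_2d_{23}+qx_3^2,\qquad E_3=y_3^2+a_3d_{12}+(l_1x_1+l_2x_2)x_3 .
\]
Invariance gives $a_2=a_3=l_2=0$. Then $a_1l_1\neq0$, as neither quadric is a square. Putting $x_3=1$, we find $y_1^2+a_1y_1=(a_1/l_1)y_3^3+q$ on $Y$. So $Y$ dominates an elliptic curve. Since $k(Y)^2\subset k(X)$, so does $X$, which is impossible because its first Betti number is $0$.
\end{proof}

\subsection{Arbitrary groups}
\begin{Proposition}\label{boundC}
In case \textup{(C)} we have $|G|\leq864$.
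\end{Proposition}
\begin{proof}
Assume first that a subgroup $G'$ of index $2$ preserves $(f,R)$ and $(f,R')$. If $X$ is classical, then $|G|\leq128$ by Proposition \ref{classicalpair}. Let $X$ be supersingular. An $\alpha_2$-torsor over $\mP^1$ is trivial, so the coordinate $u^2$ of the base becomes a square on $R$ and on $R'$. Hence each of the two curves meets the geometric generic fibre in one point.

A $2$-group of automorphisms of a smooth or cuspidal cubic fixing two points has order at most $2$. Indeed, a larger group would require a supersingular elliptic curve and would contain the inversion, which has only one fixed point. Lemmas \ref{weights} and \ref{twopart} now give $|G|\leq2\cdot11\cdot8\cdot2$.

From now on $h$ is ample. Let $\bG\subset\fS_9$ be the group induced on the couples, and let $N$ be the kernel. Members of distinct couples form non-degenerate sequences. We use three facts.
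\begin{itemize}
\item The stabilizer of an ordered triple has order at most $8$. If $X$ is supersingular, its order is one of $1,2,3,5,6,7$. See Proposition \ref{classicalpair} and Lemma \ref{pointwise}.
\item By the same results, $N$ is a $2$-group. If $X$ is supersingular, $N$ acts faithfully by sign changes, and no non-trivial element fixes a quadruple. So $N$ is a binary code of length $9$ with even weights at least $6$. The average weight is at most $9/2$, hence $|N|\leq4$.
\item By Lemma \ref{tame}, a non-trivial element of odd order in $G_0$ acts on the couples as three disjoint $3$-cycles. In particular $G$ is solvable.
\end{itemize}

\textit{Case 1: $G_0$ is a $2$-group.} It fixes a couple, and the stabilizer of a second couple fixes a third. So $G_0$ has an orbit of at most $2\cdot16\cdot2$ ordered triples. If $X$ is classical, then $|G|\leq512$. If $X$ is supersingular, then $|G_0|\leq128$, and we are done unless $n=[G:G_0]\geq7$.

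In that case $n\in\{7,9,15\}$, and the image $\bG_0$ of $G_0$ is normalized by a $5$-, $7$- or $9$-cycle. A $9$-cycle forces $\bG_0=1$. Otherwise, if $\bG_0$ has an orbit of size $8$, then $\bG$ is primitive on it and $\bG_0$ is regular. If there is no such orbit, $\bG_0$ fixes the points moved by the cycle and lies in $\fS_4$. So $|\bG_0|\leq8$ and $|G|\leq4\cdot8\cdot15$.

\textit{Case 2: $G_0$ has an element of order $3$, and $\bG$ is not primitive.} If $\bG$ is intransitive, it preserves a set of three couples, so $|G|\leq48\cdot8$. Otherwise it has three blocks of size $3$, and $|G|$ has no prime factor above $3$. Counting ordered triples within the blocks gives $|G|\leq144\cdot6=864$ in the supersingular case. Counting pairs within the blocks gives $|G|\leq36\cdot16$ in the classical case.

\textit{Case 3: $\bG$ is primitive.} Then $\mathbb F_3^2\subset\bG\subset\mathrm{AGL}_2(\mathbb F_3)$. If $X$ is supersingular, the nine signs are linear forms on $N$, and at most four of them are distinct. By primitivity they are all equal. As the weights are even, $N=1$ and $|G|\leq432$.

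If $X$ is classical, a Sylow $3$-subgroup $T$ of $G$ is isomorphic to $\mathbb F_3^2$. Let $G_+\subset G$ be the subgroup of index at most $2$ preserving $|L|$. It acts on $\mP^2$ with a kernel of order at most $4$. The group $T$ preserves no point or line. Otherwise it would be the $3$-torsion of a maximal torus of $\mathrm{PGL}_3$, contradicting \eqref{distinct}. The fixed locus of the $2$-group $N\cap G_+$ is a non-empty $T$-stable linear subspace, so it is all of $\mP^2$. Thus the image of $G_+$ in $\mathrm{PGL}_3(k)$ is a subquotient of $\bG$. It has no element of order $8$, whereas a Sylow $2$-subgroup of $\mathrm{GL}_2(\mathbb F_3)$ is semidihedral of order $16$. So the image has order at most $72$, and $|G|\leq2\cdot4\cdot72$.
\end{proof}

\section{Realizations and proofs of the main results}\label{realizations}
\subsection{Explicit realizations}
Each equation below defines an integral surface $S$ with $\omega_S\cong\cO_S$ and Euler characteristic $2$. It is a double cover of $\mP^1\times\mP^1$ (non-special type), a double cover of the Hirzebruch surface $\mathbf F_2$ (special type), or a surface of type $(2,2,2)$. The vector field $D$ is given by Table \ref{normal} or by $Du_i=1$. It has no zeros on $S$, and $D^2=0$.

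Suppose that the quotient $S/D$ has only rational double points, and let $X$ be its minimal resolution. As $S\to S/D$ is a non-trivial $\alpha_2$-torsor, $K_X$ is numerically trivial and $\cO_X$ has Euler characteristic $1$. Hence $X$ is a supersingular Enriques surface. An automorphism of $k(S)$ preserving $D$ up to a scalar induces an automorphism of $X$ of the same order, since $X$ is minimal.

So only the singularities need to be checked. The quotient is smooth wherever $S$ is. For the double covers, it is also smooth above the intersection of the two curves at infinity, by Lemma \ref{corner}. Along $u=\infty$ we use $x=1/u$, together with $(v_1,z)=(v,Zx^2)$ in the non-special type and $(v_1,z)=(vx^2,Zx^4)$ in the special type. In both types the invariants
\[
\xi=x+x^2v_1,\qquad \eta=v_1^2,\qquad \theta=z+v_1^3
\]
are local coordinates on the quotient of the ambient space. We fix a primitive third root of unity $\rho$.

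\begin{Realization}[the group of order $896$, and order $14$]\label{r896}
Take the equation \eqref{extremal}, of special type. The surface $S$ is smooth above the affine plane. Along $u=\infty$ it reads $z^2+x^4z=x^3v_1^2+\lambda(x+x^2v_1)$, which is smooth. In the invariants $t=u^2$, $s=v+u^3$ and $y=Z+uv^2$, the quotient is
\[
y^2+y=ts^4+\lambda t^2s+t^7 .
\]
After division by $s^4$, the derivative in $t$ is $1$ along $s=\infty$. So the quotient is smooth. By Proposition \ref{sspair} it carries a group of order $896$. The deck involution times a scaling of order $7$ has order $14$.
\end{Realization}

\begin{Realization}[order $11$, cf.\ \cite{KKM}]
Take $Z^2=v+u^3$, of special type. The quotient $y^2=ts^4+s+t^7$ is smooth away from $u=\infty$. There it reads $\theta^2=\eta^3+\xi^5\cdot\text{unit}$, with one singular point, of type $E_8$. The map $(u,v,Z)\mapsto(\zeta u,\zeta^3v,\zeta^7Z)$, with $\zeta$ of order $11$, has order $11$.
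\end{Realization}

\begin{Realization}[order $18$]
Take $Z^2=u+v$, of non-special type. Along $u=\infty$ the quotient reads $\theta^2=\eta^3+\xi^3\cdot\text{unit}$, with one singular point, of type $D_4$. The same holds along $v=\infty$, and there are no other singularities. The map $(u,v,Z)\mapsto(\zeta v,\zeta u,\zeta^5Z)$, with $\zeta$ of order $9$, has order $18$.
\end{Realization}

\begin{Realization}[order $21$]
Take $Z^2=(u+v)(v+\rho u)^2$, of non-special type. The surface $S$ is smooth where exactly one of $u,v$ is infinite. With $t=u^2$ and $s=u+v$, the affine part of the quotient is
\[
(Z+u^3v^2)^2=\rho st+s^3+t^5+t^3s^4 .
\]
The mixed second derivative of the right hand side is $\rho$, so all singularities are of type $A_1$. In the coordinates of Lemma \ref{corner}, the surface $S$ is $z^2=xy(x+y)(x+\rho y)^2$. Let $\zeta$ have order $21$, with $\zeta^7=\rho^2$. Then
\[
(x,y,z)\mapsto\big(\zeta^{-1}y,\ \zeta^{-1}(x+y),\ \zeta z\big)
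\]
preserves $S$, rescales $D$, and has order $21$.
\end{Realization}

\begin{Realization}[orders $10$ and $15$]
Take $(u_1u_2u_3)^2=u_1+\rho u_2+\rho^2u_3$. This surface is smooth except where two coordinates are infinite, and there Lemma \ref{corner} applies. Let $\zeta$ have order $15$, with $\zeta^5=\rho^2$. The map $g\colon u_i\mapsto\zeta u_{i+1}$, with indices modulo $3$, has order $15$. The involution $u_3\mapsto u_3+\rho^2(u_1u_2)^{-2}$ commutes with $D$ and with $g^3$. Its product with $g^3$ has order $10$.
\end{Realization}

\begin{Realization}[order $8$]\label{r8}
Take \eqref{double} of non-special type with $s=u+v$ and
\[
b=s^2+s+1,\qquad c=u^2v^2(1+v+uv+u^2v+uv^2+u^2v^2).
\]
The map $g\colon(u,v,Z)\mapsto(v,\,u+1,\,Z+uv^2)$ satisfies \eqref{auto}, and $g^4$ is the deck involution. So $g$ has order $8$. With $t=u^2$ and $y=Z+u^3v^2$, the affine part of the quotient is
\[
y^2+by=A\,(1+s+t^2+ts^2),\qquad A=t(1+t)(t+s^2).
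\]
At a singular point, the derivatives give $s^2+s=1$, $y=A$ and $t^2+t=s^2$. Then $t\notin\mathbb F_4$, so $A\neq0$, and the equation becomes $t^2(t+s^2)=1+s$. This simplifies to $t=s$, a contradiction. Where exactly one of $u,v$ is infinite, $S$ is \'etale over $\mP^1\times\mP^1$. So the quotient is smooth.
\end{Realization}

\subsection{Proof of Theorems \ref{orders} and \ref{maxorder}}
\begin{proof}[Proof of Theorem \ref{orders}]
Ordinary surfaces were treated after Theorem \ref{complex}. For the others, apply Proposition \ref{reduction} to the cyclic group generated by the automorphism. Its order is in the list by Propositions \ref{classicalpair} and \ref{sspair} in case (A), by Propositions \ref{classicalB} and \ref{ssB} in case (B), and by Proposition \ref{cyclicC} in case (C). On a classical surface, Lemma \ref{tame} also excludes $7,9,11,14,15,18$ and $21$.

Conversely, every number in the list divides one of $8,10,11,14,15,18,21$. These orders occur on supersingular surfaces by Realizations \ref{r896}--\ref{r8}.
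\end{proof}

\begin{proof}[Proof of Theorem \ref{maxorder}]
If $X$ is ordinary, then $|G|\leq720$. Otherwise we apply Proposition \ref{reduction}. By Propositions \ref{classicalpair}, \ref{classicalB}, \ref{ssB} and \ref{boundC}, we have $|G|\leq864$ unless $X$ is supersingular and $G$ preserves a pair. In that case Proposition \ref{sspair} gives $|G|\leq896$, with equality only for the equation \eqref{extremal}. By Realization \ref{r896}, this equation yields exactly the surfaces in the theorem, and each of them is a supersingular Enriques surface with a group of $896$ automorphisms.
\end{proof}

\end{document}
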